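\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cPr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\title{Spanners for fault sets of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A subgraph $H$ of a weighted $n$-vertex graph $G$ is an \emph{$f$-degree fault tolerant $t$-spanner} if, after the deletion of any edge set of maximum degree at most $f$ (a matching, when $f=1$), distances in $H$ are at most $t$ times those in $G$. Bodwin, Haeupler and Parter proved that for $t=2k-1$ there is such a spanner with $c_kf^{1-1/k}n^{1+1/k}$ edges. This is optimal for fixed $k$, but the known bounds on $c_k$ grow at least exponentially. We show that one can take $c_k=O(k^2)$, with a deterministic polynomial-time construction. We also show that $t=O(\log\frac{2n}{f})$ can be attained with $O(fn\log\frac{2n}{f})$ edges. In this second result both the stretch and the size are optimal.
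\end{abstract}

\section{Introduction}
Let $G$ be a simple $n$-vertex graph with positive edge weights. A spanning subgraph $H$ is a \emph{$t$-spanner} of $G$ if $\dist_H(x,y)\le t\cdot\dist_G(x,y)$ for all $x,y$. The number $t$ is called the \emph{stretch}. The \emph{degree} of an edge set $F$ is the largest number of its edges at one vertex. We call $H$ an \emph{$f$-degree fault tolerant} ($f$-DFT) $t$-spanner if $H-F$ is a $t$-spanner of $G-F$ for every $F\subseteq E(G)$ of degree at most $f$. Throughout, $1\le f\le n$, and logarithms are natural.

A classical theorem of Alth\"ofer et al.~\cite{ADDJS} says that every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges. In particular, logarithmic stretch is possible with linearly many edges. Spanners that tolerate a bounded \emph{number} of faults have been studied extensively~\cite{BDPW,BDR,BP,CLPR,DK}. The degree model, in which a whole perfect matching may fail already for $f=1$, was introduced by Bodwin, Haeupler and Parter~\cite{BHP}. The following is known about it.

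(a) Every graph has an $f$-DFT $(2k-1)$-spanner with at most $c_kf^{1-1/k}n^{1+1/k}$ edges. One can be found in polynomial time, at the cost of a further polylogarithmic factor in the size~\cite{BHP}.

(b) Some graphs require $\Omega(f^{1-1/k}n^{1+1/k})$ edges. Bodwin and Lopez~\cite{BL} recently proved this without assuming the Erd\H{o}s girth conjecture.

(c) If only connectivity is to be preserved, with no bound on the stretch, then the number of edges needed in the worst case is $\Theta(fn\log\frac{2n}{f})$. This is due to Parter and Tzalik~\cite{PT}.

There are also constructions based on expanders and routers, which have larger stretch~\cite{BHP,CP}. As noted in~\cite{BL}, an exponential factor in $k$ still separates the upper bounds from (b). Because of it, for $f=1$ no choice of $k$ in (a) gives fewer than $n\cdot\exp(\Omega(\sqrt{\log n}))$ edges. This leaves the following problem.

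\begin{question}\label{q:main}
Can $c_k$ be taken polynomial in $k$? Does every graph have an $f$-DFT spanner of logarithmic stretch, with as few edges as in \textup{(c)}?
\end{question}

We answer both parts affirmatively, in Theorems~\ref{thm:poly} and~\ref{thm:main} respectively.

The second part asks for the best that can be hoped for. To see this, let $n=f2^r$, and let $a_1,\dots,a_d\in\mathbb F_2^r$ be such that no nonempty set of at most $t+1$ of them sums to zero. Take $f$ copies of each $x\in\mathbb F_2^r$, and for each $i$ join all copies of $x$ to all copies of $x+a_i$ by edges of weight $1$. There are $fnd/2$ edges, and those of direction $a_i$ form a set of degree $f$. If all edges of that direction fail except for one, then the survivor is the only path of length at most $t$ between its ends. So an $f$-DFT $t$-spanner must keep every edge.

A basis satisfies the condition for every $t$. It gives a blown-up cube with $fnr/2$ edges, which is the lower bound in (c). For an integer $t\le r/2$ we can instead take $d=\lfloor t2^{r/t}/\ee\rfloor$, by the Gilbert--Varshamov argument: choose each $a_i$ to avoid all sums of at most $t$ earlier vectors, of which there are fewer than $(\ee d/t)^t\le 2^r$. Here $d/r\to\infty$ when $t/r\to0$. Hence size $O(fn\log\frac{2n}{f})$ forces stretch $\Omega(\log\frac{2n}{f})$.

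One step of our argument comes from the proof by Aharoni and Guo~\cite{AG} that $n$ matchings of size $2$ on $n$ vertices have a rainbow cycle of length $O(\log n)$. They pass to a random induced subgraph, with the probability tuned so that the usable edges outnumber the vertices in expectation. They then apply a theorem on sparse graphs, the girth bound of Bollob\'as and Szemer\'edi~\cite{BS}. We sample vertices in Section~\ref{sec:log} to sharpen $\log n$ to $\log\frac{2n}{f}$. Section~\ref{sec:poly}, which samples edges, ends with a similar comparison of edges and vertices. In our setting the matchings have to be avoided, and the cube shows that a bounded average degree is not enough for this. So each section rests on a new argument. For spanners tolerating a bounded number of faults, random vertex sets were used earlier in~\cite{BP,DK}, and random edge sets in~\cite{BDR}.

\section{Spanners of logarithmic stretch}\label{sec:log}

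Our first result says that logarithmic stretch costs only a constant factor more than connectivity.

\begin{theorem}\label{thm:main}
There exists a constant $C$ such that every weighted $n$-vertex graph has an $f$-DFT spanner with stretch at most $C\log\frac{2n}{f}$ and at most $Cfn\log\frac{2n}{f}$ edges.
\end{theorem}

Fix an ordering of $E(G)$ by nondecreasing weight. An edge $e=uv$ is \emph{$t$-protected} by a subgraph $H$ if for every $F$ of degree at most $f$ there is a $u$--$v$ path in $H-F$ with at most $t$ edges, all earlier than $e$.

\begin{remark}\label{rem:protect}
If every edge of $G$ outside a spanning subgraph $H$ is $t$-protected by $H$, then $H$ is an $f$-DFT $t$-spanner. Indeed, on a shortest path of $G-F$, each edge missing from $H$ can be replaced by a path of $H-F$ of at most $t$ times its weight.
\end{remark}

The role of the girth bound is played by the following statement about unweighted graphs.

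\begin{theorem}\label{thm:diam}
Let $f\ge1$ be real and let $N\ge2$. Every $N$-vertex graph with at least $130fN\log(2N)$ edges has a subgraph $K$, with at least one edge, such that $K-F$ has diameter at most $170\log(2N)$ for every edge set $F$ of degree at most $f$.
\end{theorem}

Applied directly, this gives Theorem~\ref{thm:main} with $\log n$ in place of $\log\frac{2n}{f}$. For the sharp form we first move to a subgraph whose order is polynomial in $n/f$.

\begin{theorem}\label{thm:bridge}
Let $H$ be an $n$-vertex graph with $Dfn>0$ edges, and for each $e\in E(H)$ let $F_e$ be an edge set of degree at most $f$. Then there are a real $f'\ge1$ and a subgraph $H'$ on $N$ vertices, where $2\le N\le 90(n/f)^2$, such that $|E(H')|\ge Df'N/18$ and, for every $e\in E(H')$, the set $(F_e\cap E(H'))\cup\{e\}$ has degree at most $f'$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:diam} and~\ref{thm:bridge}]
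Put $\ell=\log(180(n/f)^2)$ and $t=170\ell$. We use the greedy algorithm, as in~\cite{BDPW,BHP}. Start with the edgeless graph $H$ on $V(G)$, go through the edges in order, and add an edge unless it is already $t$-protected. By Remark~\ref{rem:protect}, the result is an $f$-DFT $t$-spanner. Each $e=uv\in E(H)$ has a set $F_e$ of degree at most $f$ that meets every $u$--$v$ path of $H$ consisting of at most $t$ edges, all earlier than $e$.

Suppose that $|E(H)|\ge 18\cdot130\,fn\ell$. Theorem~\ref{thm:bridge} gives a subgraph $H'$ with at least $130f'N\ell$ edges, where $\log(2N)\le\ell$. Let $K\subseteq H'$ be given by Theorem~\ref{thm:diam}, applied with $f'$, and let $e=uv$ be the latest edge of $K$. Then $K-(F_e\cup\{e\})$ contains a $u$--$v$ path with at most $t$ edges, contrary to the choice of $F_e$. So $|E(H)|<2340fn\ell$. Since $\ell=O(\log\frac{2n}{f})$, the theorem follows.
\end{proof}

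To prove Theorem~\ref{thm:bridge} we keep each vertex with probability $p$. The number of edges is then multiplied by about $p^2$. The number of vertices and the bound on the fault degree are each multiplied by about $p$, so $D$ is roughly preserved. We need the following standard estimate.

\begin{theorem}[Chernoff]\label{thm:chernoff}
Let $X$ be the number of successes in at most $s$ independent trials, each with success probability $p$. Then $\cPr(X\ge 2ps)\le\exp(-ps/3)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Let $x=n/f\ge1$ and $p=30x/f$. If $p\ge1$ then $n=fx\le30x^2$, and we can take $H'=H$ and $f'=3f$. So assume $p<1$, and let $S$ contain each vertex independently with probability $p$. Note that $pf=30x$ and $pn=30x^2$.

Call an edge $e=uv$ of $H$ \emph{usable} if
\begin{itemize}
\item $u,v\in S$ and $|S\setminus\{u,v\}|<2pn$, and
\item every $w\in S$ is joined by $F_e$ to fewer than $2pf$ vertices of $S\setminus\{u,v\}$.
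\end{itemize}
Condition on $u,v\in S$. Whether $w\in S$ is independent of which of its neighbors lie in $S$. So by Theorem~\ref{thm:chernoff} and a union bound, the conditional probability that $e$ is not usable is at most
\[
\exp(-pn/3)+(pn+2)\exp(-pf/3)\le(30x^2+3)\exp(-10x)<\tfrac12 .
\]
Hence for some $S$ there are at least $p^2Dfn/2$ usable edges. Let $H'$ consist of $S$ and these edges, and put $N=|S|$ and $f'=3pf$. Since a usable edge exists, $2\le N\le 2pn+2\le3pn=90x^2$. Thus $f'N\le9p^2fn$, which gives $|E(H')|\ge Df'N/18$. Finally, for usable $e$ the set $(F_e\cap E(H'))\cup\{e\}$ has degree at most $2pf+3\le f'$.
\end{proof}

We turn to Theorem~\ref{thm:diam}. Koml\'os and Szemer\'edi~\cite{KS} find expanders by taking a subgraph whose density is extremal relative to its order; see~\cite{ABSZZ} for a robust version, used for rainbow cycles. We optimize over probability distributions on the vertices instead, with a smooth notion of density. A gradual cut then loses edges only to second order, and this yields a logarithmic Sobolev inequality. The diameter is bounded from that inequality by Herbst's argument (see~\cite{Ledoux}), which we give in full.

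\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Put $L=\log(2N)>1$ and $\lambda=32f$. Keep exactly $m=\lceil130fNL\rceil$ edges, and let $\Delta=\lceil2m/N\rceil\le262fL$. Split each vertex $v$ into $\lceil\deg(v)/\Delta\rceil$ copies, sharing out its edges so that each copy gets at most $\Delta$. The resulting graph $\Gamma$ has at most $N+2m/\Delta\le2N$ vertices. Splitting does not increase the degree of an edge set, and merging the copies does not increase distances. So it is enough to find $K$ in $\Gamma$.

Let $\psi(a,b)=ab/(a+b)$, with $\psi(0,0)=0$. For $\nu:V(\Gamma)\to[0,\infty)$ write $|\nu|=\sum_x\nu_x$ and
\[
J(\nu)=\sum_{xy\in E(\Gamma)}\psi(\nu_x,\nu_y)-\lambda\sum_{x:\,\nu_x>0}\nu_x\log\frac{|\nu|}{\nu_x}.
\]
The function $J$ is continuous, and $J(c\nu)=cJ(\nu)$ for $c\ge0$. Let $\mu$ maximize $J$ subject to $|\mu|=1$. Then
\begin{equation}\label{eq:max}
J(\nu)\le|\nu|\,J(\mu)\qquad\text{for every }\nu .
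\end{equation}
The uniform distribution shows that $J(\mu)\ge m/(4N)-\lambda L>0$. Therefore the subgraph $K$ induced by the support of $\mu$ has an edge.

In the rest of this proof, $\E$ denotes expectation with respect to $\mu$. For $z:V(K)\to[0,\infty)$ let $\Ent(z)=\E(z\log z)-\E z\log\E z$, where $0\log0=0$. By convexity $\Ent(z)\ge0$. Also, $\Ent(cz)=c\Ent(z)$ for $c\ge0$.

\begin{claim}\label{cl:lsi}
For every $g:V(K)\to[0,\infty)$,
\[
\lambda\Ent(g^2)\le4\sum_{xy\in E(K)}\min(\mu_x,\mu_y)\,(g_x-g_y)^2 .
\]
\end{claim}

By scaling we may assume $g\le1$. Put $\theta=g^2/2$. By~\eqref{eq:max} we have $J(\theta\mu)+J((1-\theta)\mu)\le J(\mu)$. On expanding the logarithms, this becomes
\begin{equation}\label{eq:split}
\lambda\bigl(\Ent(\theta)+\Ent(1-\theta)\bigr)\le\sum_{xy\in E(K)}\Lambda_{xy},
\end{equation}
where, writing $a=\mu_x$, $b=\mu_y$, $\alpha=\theta_x$ and $\beta=\theta_y$,
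\[
\Lambda_{xy}=\psi(a,b)-\psi(\alpha a,\beta b)-\psi\bigl((1-\alpha)a,(1-\beta)b\bigr).
\]
If $\alpha=\beta=0$ then $\Lambda_{xy}=0$. Otherwise let $s_1=\alpha a+\beta b$ and $s_2=(1-\alpha)a+(1-\beta)b$. From $\psi(a,b)=a-a^2/(a+b)$ we get
\[
\Lambda_{xy}=\frac{\alpha^2a^2}{s_1}+\frac{(1-\alpha)^2a^2}{s_2}-\frac{a^2}{s_1+s_2}=\frac{a^2b^2(\alpha-\beta)^2}{s_1s_2(a+b)} .
\]
As $\alpha,\beta\le1/2$, we have $s_1s_2\ge ab\bigl(\alpha(1-\beta)+\beta(1-\alpha)\bigr)\ge ab(\alpha+\beta)/2$. Also $(\alpha-\beta)^2\le2(\alpha+\beta)(\sqrt\alpha-\sqrt\beta)^2$. Hence
\[
\Lambda_{xy}\le4\psi(a,b)\bigl(\sqrt\alpha-\sqrt\beta\bigr)^2\le2\min(a,b)\,(g_x-g_y)^2 .
\]
The left side of~\eqref{eq:split} is at least $\lambda\Ent(g^2)/2$, so Claim~\ref{cl:lsi} follows.

Taking for $g$ the indicator of a single vertex, we obtain
\begin{equation}\label{eq:mass}
\log\mu_x\ge-4\Delta/\lambda\qquad\text{for all }x\in V(K).
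\end{equation}

Let $F$ have degree at most $f$, and put $T=170L$. Suppose that two vertices $u,v$ are at distance more than $T$, possibly infinite, in $K-F$. Define
\[
\rho_1(x)=\min\{\dist_{K-F}(u,x),T\}\quad\text{and}\quad\rho_2(x)=T-\rho_1(x).
\]
Both functions attain the value $T$, and both change by at most $1$ along each edge of $K-F$. By convexity,
\begin{equation}\label{eq:two}
\exp(\rho_1/T)+\exp(\rho_2/T)\le1+\ee
\end{equation}
at every vertex. So one of the two functions, call it $\rho$, satisfies
\begin{equation}\label{eq:start}
\log\E\exp(\rho/T)\le\log\frac{1+\ee}{2}<\frac58 .
\end{equation}

Apply Claim~\ref{cl:lsi} to $g=\exp(\tau\rho/2)$, where $\tau>0$. Charge each edge $xy$ to an end $x$ with $g_x\ge g_y$. Its term in the sum is at most $\mu_xg_x^2$. If $xy\notin F$ then $g_x-g_y\le\tau g_x/2$, and the term is at most $\tau^2\mu_xg_x^2/4$. Each vertex meets at most $\Delta$ edges, at most $f$ of them in $F$. Therefore
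\[
\Ent(\exp(\tau\rho))\le\frac4\lambda\Bigl(\frac{\Delta\tau^2}{4}+f\Bigr)\E\exp(\tau\rho)=\Bigl(\frac{\Delta\tau^2}{\lambda}+\frac18\Bigr)\E\exp(\tau\rho).
\]
Let $\Psi(\tau)=\tau^{-1}\log\E\exp(\tau\rho)$. Then
\[
\Psi'(\tau)=\frac{\Ent(\exp(\tau\rho))}{\tau^2\,\E\exp(\tau\rho)}\le\frac\Delta\lambda+\frac1{8\tau^2}.
\]
Integrating from $1/T$ to $1$ and using~\eqref{eq:start}, we find
\[
\Psi(1)\le\Psi(1/T)+\frac\Delta\lambda+\frac T8\le\frac{3T}{4}+\frac\Delta\lambda .
\]
On the other hand, $\rho$ attains the value $T$, so~\eqref{eq:mass} gives $\Psi(1)\ge T-4\Delta/\lambda$. Together these yield $T\le20\Delta/\lambda\le164L$, a contradiction.
\end{proof}

\section{Spanners of stretch $2k-1$}\label{sec:poly}

We now answer the first part of Question~\ref{q:main}.

\begin{theorem}\label{thm:poly}
For all integers $1\le f,k\le n$, every weighted $n$-vertex graph has an $f$-DFT $(2k-1)$-spanner with at most
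\[
221\,k^2f^{1-1/k}n^{1+1/k}
\]
edges. It can be found deterministically in polynomial time.
\end{theorem}

The idea is to follow trails along which the edges get earlier and earlier, inside a random subgraph of the spanner under construction. The subgraph is so sparse that such a trail is unlikely to meet a given fault set. So if the trails from the two ends of a new edge tend to reach the same vertices, the edge is protected. If they do not, then adding the edge raises the entropy of the endpoint of a trail. Since this entropy is at most $\log n$, most trails must be short. That is possible only if, in expectation, the random subgraph has at most $k$ times as many edges as vertices.

Monotone paths also appear in the analysis in~\cite{BHP}. The decomposition into trails at the end of our proof is the one in Friedgut's proof (see~\cite{Winkler}) of a theorem of Graham and Kleitman~\cite{GK}. Entropy as a measure of progress under repeated averaging is familiar from the cut-matching game~\cite{KKOV}. We use the following standard consequence of convexity.

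\begin{theorem}[Log-sum inequality]\label{thm:logsum}
Let $a_i,b_i\ge0$ have sums $a$ and $b$, with $b_i>0$ whenever $a_i>0$. Then $\sum_ia_i\log(a_i/b_i)\ge a\log(a/b)$, where a term with numerator $0$ is read as $0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Set
\[
p=\frac1{\lceil220\,kf^{1-1/k}n^{1/k}\rceil},\qquad\eta=kfp,\qquad\gamma=\log\frac1{4\eta}.
\]
Since $f\le n$, we have $p\le\eta\le1/220$ and $\gamma>0$.

Given a spanning subgraph $H$, let $R$ contain each edge of $H$ independently with probability $p$. The \emph{descent} from a vertex $v$ is the following trail. It leaves $v$ along the latest edge of $R$ at $v$. Having arrived at a vertex along an edge $e$, it leaves along the latest edge of $R$ at that vertex that is earlier than $e$. It stops when there is no edge to take.

Let $\mu^j_{H,v}(s)$ be the probability that the descent from $v$ makes at least $j$ steps and is at $s$ after $j$ steps. This is a measure on $V(G)$ of total mass $|\mu^j_{H,v}|\le1$, and $\mu^0_{H,v}$ is the unit mass at $v$. Suppose that an edge $e=uv$, later than all edges of $H$, is added. Conditioning on whether $e\in R$ gives, for $j\ge1$,
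\begin{equation}\label{eq:rec}
\mu^j_{H+e,u}=(1-p)\,\mu^j_{H,u}+p\,\mu^{j-1}_{H,v},
\end{equation}
and likewise with $u$ and $v$ exchanged. The measures of all other vertices are unchanged, as their descents cannot use $e$.

The spanner is built as follows. Start with the edgeless graph $H$, and go through the edges of $G$ in order. Add $e=uv$ to $H$ if
\begin{equation}\label{eq:test}
\sum_s\min\bigl\{\mu^j_{H,u}(s),\,\mu^{j-1}_{H,v}(s)\bigr\}\le2\eta
\end{equation}
holds for all $2\le j\le k$ and for both orders of $u,v$. Otherwise discard $e$. The measures are computed exactly from~\eqref{eq:rec}, and their values are integer multiples of $p^{|E(H)|}$. So the construction is deterministic and takes polynomial time.

\begin{claim}\label{cl:protect}
Every discarded edge is $(2k-1)$-protected.
\end{claim}

Let $H$ be the graph held when $uv$ is considered. Suppose that for some $F$ of degree at most $f$ there is no $u$--$v$ path with at most $2k-1$ edges in $H-F$. We show that $uv$ is added.

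Conditioning on the first $i\ge1$ steps of a descent reveals nothing about the edges earlier than the $i$-th one. The next step can lie in $F$ only if $R$ contains one of these earlier edges that belongs to $F$ and meets the current vertex. This has probability at most $fp$, and the same bound holds for the first step. So a descent uses an edge of $F$ in its first $k$ steps with probability at most $\eta$.

Let $B$ be the set of vertices joined to $v$ by a path with at most $k-1$ edges in $H-F$. A descent from $u$ that is in $B$ after $j\le k$ steps has used an edge of $F$. So has a descent from $v$ that is outside $B$ after $j-1$ steps. Hence the sum in~\eqref{eq:test} is at most
\[
\mu^j_{H,u}(B)+\mu^{j-1}_{H,v}(V(G)\setminus B)\le2\eta .
\]
The other order of $u,v$ is symmetric. This proves Claim~\ref{cl:protect}, and by Remark~\ref{rem:protect} the output is an $f$-DFT $(2k-1)$-spanner.

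To bound its size, write $h(\mu)=\sum_s\mu(s)\log(1/\mu(s))$ for a measure $\mu$ on $V(G)$.

\begin{claim}\label{cl:gain}
Let $\mu,\nu$ be measures of mass at most $1$ with $\sum_s\min\{\mu(s),\nu(s)\}\le2\eta$, and let $\sigma=(1-p)\mu+p\nu$. Then
\[
h(\sigma)\ge(1-p)\,h(\mu)+p\bigl(h(\nu)+\gamma|\nu|-2\bigr).
\]
\end{claim}

We have
\begin{equation}\label{eq:kl}
h(\sigma)-(1-p)h(\mu)-ph(\nu)=(1-p)\sum_s\mu(s)\log\frac{\mu(s)}{\sigma(s)}+p\sum_s\nu(s)\log\frac{\nu(s)}{\sigma(s)} .
\end{equation}
Since $\log y\ge1-1/y$, the first sum is at least $|\mu|-|\sigma|\ge-p$. For the second, let $A=\{s:\nu(s)>\mu(s)\}$ and let $A'$ be its complement. By assumption $\mu(A)+\nu(A')\le2\eta$. Hence $\sigma(A)\le2\eta+p\le4\eta$ and $\nu(A)\ge|\nu|-2\eta$. Also $\sigma(A')\le1$. Apply Theorem~\ref{thm:logsum} on $A$ and on $A'$. Using $y\log y\ge-1/\ee$, which also gives $2\eta\gamma\le1/(2\ee)$, we see that the second sum is at least
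\[
\gamma\,\nu(A)+\nu(A)\log\nu(A)+\nu(A')\log\nu(A')\ge\gamma|\nu|-2\eta\gamma-\frac2\ee\ge\gamma|\nu|-1 .
\]
Substituting the two bounds in~\eqref{eq:kl} proves Claim~\ref{cl:gain}.

\begin{claim}\label{cl:short}
At every stage of the construction, $|\mu^k_{H,v}|<1/2$ for every vertex $v$.
\end{claim}

Put $L_j=\log(1/p)+(j-1)\gamma$. We first show that at every stage
\begin{equation}\label{eq:inv}
h(\mu^j_{H,v})\ge L_j\,|\mu^j_{H,v}|-2(j-1)\qquad\text{for all $v$ and all }1\le j\le k .
\end{equation}
For $j=1$ this holds because $G$ is simple, so that $\mu^1_{H,v}(s)\le p$ for every $s$. For $j\ge2$ we use induction on the number of edges added. Initially the measures vanish, and~\eqref{eq:inv} holds. When $uv$ is added, \eqref{eq:test} allows us to apply Claim~\ref{cl:gain} to $\mu=\mu^j_{H,u}$ and $\nu=\mu^{j-1}_{H,v}$. By~\eqref{eq:rec}, $\sigma$ is the new measure at $u$, and
\begin{align*}
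h(\sigma)&\ge(1-p)\bigl(L_j|\mu|-2(j-1)\bigr)+p\bigl(L_{j-1}|\nu|-2(j-2)+\gamma|\nu|-2\bigr)\\
&=L_j|\sigma|-2(j-1).
\end{align*}
The same holds at $v$, which proves~\eqref{eq:inv}.

Now suppose that $a=|\mu^k_{H,v}|\ge1/2$. By Theorem~\ref{thm:logsum}, $h(\mu^k_{H,v})\le a\log(n/a)\le a\log(2n)$. Comparing with~\eqref{eq:inv} and dividing by $a$ gives $L_k\le\log(2n)+4(k-1)$, that is,
\[
p^{-k}\le2n\,(4\ee^4kf)^{k-1}.
\]
But $p^{-k}\ge220kn\,(220kf)^{k-1}$ and $4\ee^4<220$. This contradiction proves Claim~\ref{cl:short}.

It remains to compare the number of edges of $R$ with the number of vertices. Let $H$ be the final graph, with $m$ edges. Regard each edge of $R$ as two opposite arcs. The \emph{successor} of an arc $(u,v)$ is the latest edge of $R$ at $v$ that is earlier than $uv$, directed away from $v$. Distinct arcs have distinct successors, and at most one arc entering each vertex has no successor. So the arcs are partitioned into at most $n$ chains of successors. Call an arc \emph{terminal} if it is followed by fewer than $k$ arcs in its chain. For every outcome of $R$ there are at most $kn$ terminal arcs.

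Let $e=uv\in E(H)$, and let $H_e$ be the graph held just before $e$ was added. Given that $e\in R$, the arcs following $(u,v)$ form the descent from $v$ in $H_e$. By Claim~\ref{cl:short}, the arc $(u,v)$ is then terminal with probability more than $1/2$. Summing over the $2m$ possible arcs,
\[
kn\ge\E(\text{number of terminal arcs})\ge2m\cdot p\cdot\tfrac12=pm .
\]
Therefore $m\le kn/p\le221\,k^2f^{1-1/k}n^{1+1/k}$.
\end{proof}

\subsection{Faulty vertices}
For connectivity, Parter and Tzalik~\cite{PT} also allow vertices to fail. Let $F$ be a set of vertices and edges of $G$. Call an edge \emph{lost} if it belongs to $F$ or has an end in $F$. Say that $F$ has degree at most $f$ if every vertex outside $F$ meets at most $f$ lost edges. Define $f$-DFT spanners as before, for distances between surviving vertices.

\begin{theorem}\label{thm:vertex}
Theorems~\ref{thm:main} and~\ref{thm:poly} remain true, with the same constants, when the fault sets may contain vertices.
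\end{theorem}

\begin{proof}
In the definition of protection of $uv$, consider only sets $F$ containing neither $u$ nor $v$. Remark~\ref{rem:protect} is unchanged. The degree condition was used in three places.

In Claim~\ref{cl:protect}, the descents start at surviving vertices. The first lost edge of such a descent is entered from a surviving vertex. So a lost edge is still used in the first $k$ steps with probability at most $\eta$.

In the proof of Theorem~\ref{thm:bridge}, impose the second condition for usability only on $w\in S\setminus F_e$, counting the neighbors of $w$ along lost edges. The same estimate applies. It shows that the part of $F_e$ lying in $H'$, together with $e$, has degree at most $f'$ in $H'$.

In the proof of Theorem~\ref{thm:diam}, let all copies of a faulty vertex be faulty, and set $\rho_1=\rho_2=0$ at faulty vertices. Then~\eqref{eq:two} still holds, and $g$ takes its least possible value at every faulty vertex. An edge with two faulty ends contributes nothing to the sum in Claim~\ref{cl:lsi}. Every other lost edge $xy$ can be charged to a surviving end $x$ with $g_x\ge g_y$. So each vertex is again charged for at most $f$ lost edges, and the rest of the proof is the same.
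\end{proof}

The worst-case size of an $f$-DFT $(2k-1)$-spanner is now known up to a constant factor when $k$ is bounded and when $k\ge C\log\frac{2n}{f}$. Between these ranges we have not determined the exact dependence on $k$. The factor $k^2$ in Theorem~\ref{thm:poly} cannot be replaced by $o(k)$: for $k=r=\log_2(n/f)$, the blown-up cube has $fnr/2=\frac k4f^{1-1/k}n^{1+1/k}$ edges, all of them needed. We do not know whether $O(k)$ suffices for every $k$.

\small

\normalsize
\end{document}
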